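\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\is}[2]{\langle {#1} \,\vert\, {#2} \rangle}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\cW}{\overline{W}}
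\newcommand{\dnu}{\widetilde{\nu}}
\newcommand{\setm}{\setminus}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\title{Product thimbles in relative Picard-Lefschetz theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the relative Picard-Lefschetz theorem of Berghoff and Panzer, which computes the variation of $H_d(Y_t\setm A_t,B_t\setm A_t;\ZZ)$ at a linear or quadratic simple pinch. We work in the total space of the family, where the pinch is a product of $n+1$ complex lines. The theorem, with its sign, then follows from the K\"unneth formula and from intersecting two curves in each line. One argument covers all types of pinches. It needs no induction over the hypersurfaces and does not use the classical Picard-Lefschetz formula.
\end{abstract}

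\maketitle

\tableofcontents

\section{Introduction}

\subsection{Monodromy}\label{sec:intro-mon}
Let $\pi\colon Y\to T$ be a proper holomorphic submersion with fibres of dimension $n$, and let $A\cup B\subset Y$ be a transverse arrangement of smooth hypersurfaces, divided into two groups. Away from the set $L\subset T$ of critical values of the strata, called the Landau variety, the groups
\begin{equation*}
    H_d(Y\setm A,B)_t=H_d(Y_t\setm A_t,B_t\setm A_t;\ZZ)
\end{equation*}
form a local system. Its monodromy $\gamma_*$ along a loop $\gamma$ governs the analytic continuation of integrals whose integrand has poles on $A$ and whose domain ends on $B$. The problem is to compute the \emph{variation} $\Var_\gamma=\gamma_*-\id$.

\subsection{Picard-Lefschetz theory}
Suppose that $\gamma$ is a small loop around a smooth point of $L$ over which there is just one critical point $p$, a linear or quadratic simple pinch. Then the variation vanishes in degrees $d\neq n$, and in degree $n$ it is
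\begin{equation}\label{eq:intro-PL}
    \Var_\gamma\sigma=(-1)^{(n+1)(n+2)/2}\,\is{\dnu_p}{\sigma}\,\nu_p ,
\end{equation}
where $\nu_p$ is the vanishing cycle and $\dnu_p$ its dual.

For $B=\varnothing$ this goes back to Fotiadi, Froissart, Lascoux and Pham \cite{FFLP}. Vassiliev \cite{Vassiliev} studies complements at general stratified Morse singularities, by induction over a flag of slices. The relative formula is stated in Pham's book \cite{Pham:book}. Its complete proof is due to Berghoff and Panzer \cite[\S3.6--3.8, Appendix~A]{BP}, who also showed that a linear pinch involving both $A$ and $B$ has non-zero variation.

Their proof, the only complete one that we know, takes place in a fibre. They compute the local homology groups for every way of intersecting with, removing, or working relative to the hypersurfaces, and they determine which of Leray's maps between these groups are injective or surjective. This reduces \eqref{eq:intro-PL} to three kinds of linear pinch and to the classical formula for a quadric, each of which has its own calculation.

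The purpose of this paper is to replace all these steps by one direct argument. It rests on three observations about the $(n+1)$-dimensional total space of the pinch.
\begin{itemize}
    \item A cycle that is carried around $\gamma$ sweeps out a chain whose boundary is its variation.
    \item This chain defines a class in the homology of the total space relative to one fibre. That homology is a tensor product of $n+1$ copies of $\ZZ$, each in degree one, whatever the type of the pinch. Its generator is a product of curves, the \emph{thimble}, with boundary $\nu_p$.
    \item The coefficient of the thimble is found by intersecting with a second product of curves, which meets the opposite fibre in a copy of $\dnu_p$.
\end{itemize}
We never have to determine the domain or the codomain of the local variation. These groups change with the type of the pinch, which is the source of the case distinctions in \cite{BP}. Residue sequences and duality theorems for arrangements are not needed either.

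\subsection{Origins of the method}
For an isolated hypersurface singularity, without $A$ and $B$, the ingredients are classical. Sweeping a cycle along a path is Lefschetz's construction, see \cite[\S6]{Lamotke:Lefschetz}, and the way we close up the swept chain also occurs in \cite[\S3.3]{Vassiliev}. Intersecting in the opposite fibre is the idea behind the relation between the variation and the Seifert form \cite{Lamotke:isolated}, \cite[\S2]{AGV}. The product structure for a sum of functions in separate variables is due to Pham \cite{Pham:PL} and Sebastiani and Thom \cite{ST}, and for Seifert forms to Deligne and Sakamoto \cite{Sakamoto}. Our Lemma~\ref{lem:kunneth} is an elementary instance of the version for constructible sheaves \cite{Massey}.

What we add is the application of these ideas to the total space of a pinch, where the moving hypersurface becomes a coordinate hyperplane like the others, together with explicit thimbles for the pair $(A,B)$. None of the results just quoted is used in the proof.

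\subsection{Outline of the paper}
Section~\ref{sec:pinches} recalls the definitions and states the theorem, in the conventions of \cite{BP}. Section~\ref{sec:thimbles} is the proof. In Section~\ref{sec:refinements} we decide when the variation is non-zero and pass to the global formula \eqref{eq:intro-PL}. Appendix~\ref{sec:isotopies} supplies the standard isotopies that enter the definition of the local variation.

\subsection{An example}
The logarithm $\log t=\int_h \td x/x$, with $h$ the segment from $1$ to $t\in(0,1)$, belongs to the linear pinch of $A=\set{x=0}$ and $B=\set{x=s}$, where $s$ is the coordinate on the base. In the coordinates $z_1=x$ and $z_2=s-x$, the total space is the product of $\CC\setm\set{0}$ with the pair $(\CC,\set{0})$. Up to a small deformation, the thimble and its dual are
\begin{equation*}
    \Gamma=(\text{circle})\times[0,t]
    \qquad\text{and}\qquad
    \Lambda=\RR_{\leq0}\times(\text{circle}).
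\end{equation*}
They meet once. The chain swept out by $h$ also meets $\Lambda$ once, over $s=-t$, so it is homologous to $\Gamma$ with a suitable orientation. Hence the variation of $h$ is the end of the cylinder $\Gamma$ that does not lie on $B$. This is a circle around $x=0$, and it accounts for the period $2\pi\iu$.

\section{Simple pinches and their variation}\label{sec:pinches}

Fix $1\leq m\leq n+1$. On $Z=\CC^n\times\CC$, with coordinates $(x,s)$, put
\begin{equation}\label{eq:model}
\begin{gathered}
    f(x)=x_1+\ldots+x_{m-1}+x_m^2+\ldots+x_n^2,\\
    S_i=\set{x_i=0}\quad(i<m),\qquad S_m=\set{f(x)=s}.
\end{gathered}
\end{equation}
A critical point is a \textbf{linear} ($m=n+1$) or \textbf{quadratic} ($m\leq n$) \textbf{simple pinch} if the hypersurfaces through it have this form in a chart where $\pi(x,s)=s$. Further coordinates on $T$ play no role and are held fixed. The \textbf{type} of the pinch is the partition $J\sqcup K=\set{1,\ldots,m}$ with
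\begin{equation*}
    A=\bigcup_{j\in J}S_j\qquad\text{and}\qquad B=\bigcup_{k\in K}S_k .
\end{equation*}
Either part may be empty. We write $S^I=\bigcap_{i\in I}S_i$ and $Z_s=\CC^n\times\set{s}$, and $W_s=W\times\set{s}$ for the open unit ball $W\subset\CC^n$. We fix a base point $0<t<1$, the disk $\DD=\set{\abs{s}\leq t}$, and the loop $\gamma(\tau)=te^{2\pi\iu\tau}$, $\tau\in[0,1]$.

\subsection{Local variation}
Our chains have integer coefficients, avoid $A$, and are taken modulo chains in $B$. That is, for $E'\subseteq E\subseteq Z$ we form the quotient of singular chain complexes
\begin{equation*}
    \Ch_\bullet(E)=C_\bullet(E\setm A)\big/C_\bullet(E\cap B\setm A),
\end{equation*}
and we write $\HH_\bullet(E)$ and $\HH_\bullet(E,E')$ for the homology of $\Ch_\bullet(E)$ and of $\Ch_\bullet(E)/\Ch_\bullet(E')$. Thus
\begin{equation*}
    \HH_\bullet(E)=H_\bullet(E\setm A,B)
    \quad\text{and}\quad
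    \HH_\bullet(E,E')=H_\bullet(E\setm A,E'\cup B),
\end{equation*}
where the second member of a pair is always intersected with the first.\footnote{The second equality is excision. We use it only for closed semialgebraic $E$ and $E'$, and then $E\setm A$ has a triangulation in which $E'$ and $B$ cut out subcomplexes \cite{Lojasiewicz}.}

The sphere $\partial W$, and every larger one, is transverse to the arrangement in all fibres over $\DD$. This has two consequences, verified in Appendix~\ref{sec:isotopies}. First, the inclusions induce isomorphisms
\begin{equation}\label{eq:ball}
    \HH_\bullet(W_t)\cong\HH_\bullet(\cW_t)\cong\HH_\bullet(Z_t),
\end{equation}
by which we identify these groups. Second, there are smooth families of diffeomorphisms that respect each $S_i$,
\begin{equation}\label{eq:isotopies}
\begin{aligned}
    G_s&\colon\partial W_t\to\partial W_s &&(s\in\DD), && G_t=\id,\\
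    g_\tau&\colon\cW_t\to\cW_{\gamma(\tau)} &&(\tau\in[0,1]), && g_0=\id,\quad g_\tau|_{\partial W_t}=G_{\gamma(\tau)}.
\end{aligned}
\end{equation}
In particular, $g_1$ is the identity on $\partial W_t$.

\begin{defn}
The \textbf{local variation} is the homomorphism
\begin{equation*}
    \var\colon\HH_d(\cW_t,\partial W_t)\longrightarrow\HH_d(W_t),\qquad [h]\longmapsto[g_{1*}h-h].
\end{equation*}
\end{defn}
The proof below applies to every choice of \eqref{eq:isotopies}.\footnote{That the trivialization of the boundary extends over the disk is the usual normalization, see \cite[\S A.3]{BP}. Without it one could compose $g_1$ with a twist along $\partial W$.}

\subsection{Vanishing chains}
The \textbf{vanishing cell} is the compact real region
\begin{equation*}
    \zeta=\set{x\in\RR^n\colon x_1,\ldots,x_{m-1}\geq0,\ f(x)\leq t}\subset W_t ,
\end{equation*}
with either orientation. Leray's partial boundary $\partial_i$ takes the part of the boundary of a relative cycle that lies in $S_i$. His coboundary $\delta_i$ replaces a cycle $c$ in $S_i$ by the circle bundle over it, in any tubular neighbourhood compatible with the other hypersurfaces. This bundle is oriented locally as $\Sphere^1\times c$, with the circle counter-clockwise. Operators with different indices anticommute \cite{Leray}.

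For $I\subseteq\set{1,\ldots,m}$ put
\begin{equation*}
    \nu_I=\Big(\prod_{i\in I}(-\delta_i\partial_i)\Big)\zeta .
\end{equation*}
The operator $-\delta_i\partial_i$ turns $\RR_{\geq0}\times c$ into $\Sphere^1\times c$. So, in a compatible product neighbourhood of $S^I\cap Z_t$ in $Z_t$,
\begin{equation}\label{eq:tube}
    \text{if}\quad\zeta=\RR_{\geq0}^I\times c\quad\text{near $S^I$,}\quad\text{then}\quad\nu_I=(\Sphere^1)^I\times c .
\end{equation}
This description is all that we need from Leray's theory.

\begin{defn}
The \textbf{vanishing cycle} and the \textbf{dual vanishing cycle} are
\begin{equation*}
    \nu=(-1)^{\abs{J}}\nu_J\in H_n(W\setm A,B)_t
    \quad\text{and}\quad
    \dnu=\nu_K\in H_n(W\setm B,A)_t .
\end{equation*}
\end{defn}

In the intersection number $\is{Q}{R}$, a transverse intersection point counts as $+1$ if a positive frame of $R$, followed by a positive frame of $Q$, gives the complex orientation. These are the definitions and signs of \cite[\S3.5, Appendices~B and~C]{BP}.

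\subsection{Picard-Lefschetz theorem}

\begin{thm}[{Berghoff--Panzer \cite[\S3.6]{BP}}]\label{thm:PL}
At a linear or quadratic simple pinch of any type, the local variation
\begin{equation*}
    \var\colon H_d(\cW\setm A,\partial W\cup B)_t\longrightarrow H_d(W\setm A,B)_t
\end{equation*}
is zero for $d\neq n$. For $d=n$ it is given by
\begin{equation}\label{eq:PL}
    \var h=(-1)^{(n+1)(n+2)/2}\,\is{\dnu}{h}\,\nu .
\end{equation}
\end{thm}
Reversing the orientation of $\zeta$ changes the signs of both $\nu$ and $\dnu$, so in the proof we may orient $\zeta$ as we like.

\section{Thimbles in the total space}\label{sec:thimbles}

We use the equation of $S_m$ as a coordinate on $Z$, in place of $s$:
\begin{equation*}
    (z_1,\ldots,z_{n+1})=(x_1,\ldots,x_{m-1},\,s-f(x),\,x_m,\ldots,x_n).
\end{equation*}
Then $S_i=\set{z_i=0}$ for \emph{all} $i\leq m$, and the projection $s$ becomes
\begin{equation*}
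    F(z)=\sum_{i=1}^{n+1}F_i(z_i)=z_1+\ldots+z_m+z_{m+1}^2+\ldots+z_{n+1}^2 .
\end{equation*}
For $\re\lambda>0$ (with the principal square root) and $\tau\in\RR$, let
\begin{align*}
    \lambda\cdot z&=(\lambda z_1,\ldots,\lambda z_m,\sqrt{\lambda}\,z_{m+1},\ldots,\sqrt{\lambda}\,z_{n+1}),\\
    \rho_\tau z&=(e^{2\pi\iu\tau}z_1,\ldots,e^{2\pi\iu\tau}z_m,e^{\pi\iu\tau}z_{m+1},\ldots,e^{\pi\iu\tau}z_{n+1}).
\end{align*}
We have $F(\lambda\cdot z)=\lambda F(z)$ and $\rho_\tau W_t=W_{\gamma(\tau)}$. Note that any map which multiplies the coordinates by non-zero factors preserves each $S_i$ and its complement, and hence acts on our chains.

\subsection{Homology relative to a fibre}

\begin{lem}\label{lem:kunneth}
The group $\HH_d(Z,Z_t)$ is $\ZZ$ for $d=n+1$ and zero otherwise.
\end{lem}
\begin{proof}
Put $c=t/(n+1)$ and $U_i=\set{w\in\CC\colon\re F_i(w)\geq c}$. Then
\begin{equation*}
    Z_t\ \subset\ P=\set{\re F\geq t}\ \subseteq\ U=\set{z\colon z_i\in U_i\ \text{for some $i$}}.
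\end{equation*}
The homotopy $z\mapsto(1-u+ut/F(z))\cdot z$, $u\in[0,1]$, moves $F$ along the segment to $t$. It is a deformation retraction of $P$ onto $Z_t$. Next, with $y_+=\max(y,0)$, consider
\begin{equation*}
    z_i\longmapsto\Big(1+u\,c^{-2}\,\big(t-\re F(z)\big)_+\,\big(\re F_i(z_i)\big)_+\Big)\,z_i .
\end{equation*}
This homotopy fixes $P$ and decreases no $\re F_i$. If $z_i\in U_i$, then at $u=1$ it has raised $\re F_i$ by at least $t-\re F(z)$. So it is a deformation retraction of $U$ onto $P$.

Both homotopies multiply the coordinates by non-zero factors, whence $\HH_\bullet(Z,Z_t)\cong H_\bullet(Z\setm A,U\cup B)$. The pair on the right is the product of the $n+1$ pairs
\begin{equation*}
    (\CC\setm\set{0},U_j)\quad(j\in J),\qquad
    (\CC,\set{0}\cup U_k)\quad(k\in K),\qquad
    (\CC,U_i)\quad(i>m).
\end{equation*}
Up to homotopy, the first is a circle relative to a point. Each of the other two is a plane relative to two disjoint closed convex sets. So every factor has homology $\ZZ$, concentrated in degree one, and the K\"unneth formula gives the claim.
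\end{proof}

\subsection{The thimble and its dual}
Consider the oriented product
\begin{equation*}
    \Theta=\RR_{\geq0}^m\times\RR^{n+1-m}\subset Z .
\end{equation*}
Its compact part $\Theta\cap\set{F\leq t}$ lies in $W\times\DD$, because $\norm{x}^2\leq f(x)\leq t$ there. The face $F=t$ of this part is $\zeta$. We give $\zeta$ the boundary orientation (outward normal first).

For $I\subseteq\set{1,\ldots,m}$, let $\Theta_I$ be the product obtained from $\Theta$ by replacing each half-line with index $i\in I$ by the counter-clockwise circle $\abs{z_i}=\varepsilon$, where $0<\varepsilon<t/(2m)$. Split the coordinates as $z=(z_I,z')$, and accordingly
\begin{equation*}
    F=a+r,\qquad a=\sum_{i\in I}z_i,\qquad r=\sum_{i\notin I}F_i(z_i).
\end{equation*}
On $\Theta_I$ we have $\abs{a}<t/2$ and $r\geq0$. To move the level $r=t$ exactly into the fibre $Z_t$, we use the automorphisms
\begin{equation*}
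    \psi^I_u(z_I,z')=\big(z_I,\,(1-ua/t)\cdot z'\big),\qquad u\in[0,1],
\end{equation*}
of the open set $\set{\abs{a}<t}$. They preserve each $S_i$ and satisfy
\begin{equation}\label{eq:F-psi}
    F\circ\psi^I_u=a+(1-ua/t)\,r .
\end{equation}
The manifold with corners $\psi^I_u(\Theta_I)$ avoids the $S_i$ with $i\in I$, and its faces lie in the remaining $S_i$. Put
\begin{equation*}
    \Gamma_I=\psi^I_1\big(\Theta_I\cap\set{r\leq t}\big).
\end{equation*}
As $\varepsilon\to0$, this compact set converges to a subset of $\Theta\cap\set{F\leq t}$. We fix $\varepsilon$ so small that $\Gamma_I\subset W\times\CC$ for all $I$.

\begin{lem}\label{lem:end}
The part of $\psi^I_1(\Theta_I)$ over $\DD$ is $\Gamma_I$, and the part over $\partial\DD$ is the face $r=t$ of $\Gamma_I$. This face lies in $Z_t$ and, with the boundary orientation, it represents $\nu_I$.
\end{lem}
\begin{proof}
By \eqref{eq:F-psi}, as $r$ grows, $F\circ\psi_1^I$ runs along the straight ray from $a$ through $t$. This ray starts inside $\DD$ and leaves it at the point $t$, when $r=t$. It remains to identify the face.

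The map $\psi_1^I$ fixes $S^I$ and carries $\set{r=t}$ to $\set{F=t}$. It therefore provides a compatible product neighbourhood of $S^I\cap Z_t$ in $Z_t$, with normal coordinates $z_I$. Near $S^I$ it also carries $\Theta\cap\set{r\leq t}$ to $\Theta\cap\set{F\leq t}$, preserving the orientation. So in this neighbourhood $\zeta$ is the oriented face $r=t$ of $\Theta\cap\set{r\leq t}$. By \eqref{eq:tube}, we obtain $\nu_I$ from it by replacing the half-lines with index in $I$ by circles. The result is the oriented face $r=t$ of $\Theta_I\cap\set{r\leq t}$.
\end{proof}
If $\abs{I}=n+1$, then $r=0$ identically, and both the face and $\nu_I$ are empty. Nothing below requires them to be non-empty.

\begin{defn}
The \textbf{thimble} and the \textbf{dual thimble} are
\begin{equation*}
    \Gamma=(-1)^{\abs{J}}\,\Gamma_J
    \qquad\text{and}\qquad
    \Lambda=\rho_{1/2}\,\psi_1^K(\Theta_K).
\end{equation*}
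\end{defn}
By Lemma~\ref{lem:end}, the thimble defines a class in $\HH_{n+1}(Z,Z_t)$ with
\begin{equation}\label{eq:boundary-thimble}
    \partial\Gamma=\nu .
\end{equation}
On $\Lambda$ we have $\re F<t/2$, by \eqref{eq:F-psi} and $F\circ\rho_{1/2}=-F$. Hence $\Lambda\setm A$ is an oriented submanifold without boundary, closed in $Z\setm A$, that misses both $B$ and $Z_t$. Intersection with it is a homomorphism
\begin{equation*}
    \is{\Lambda}{\cdot}\colon\HH_{n+1}(Z,Z_t)\longrightarrow\ZZ .
\end{equation*}

\begin{lem}\label{lem:pairing}
$\is{\Lambda}{\Gamma}=(-1)^{n(n+1)/2}$.
\end{lem}
\begin{proof}
Replace $\psi_1$ by $\psi_u$ in the definitions of $\Gamma$ and $\Lambda$, and let $u$ decrease to $0$. This is a proper deformation during which neither chain meets the boundary of the other. Indeed, the faces of $\Lambda$ stay in $A$, which $\Gamma$ avoids. The faces of $\Gamma$ stay in $B$, which $\Lambda$ avoids, except for the face $r=t$. On that face $\re F>t/2$ by \eqref{eq:F-psi}, whereas $\re F<t/2$ on $\Lambda$.

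So we may compute at $u=0$, where both chains are products of curves ($\Gamma$ being cut off at $r=t$). We absorb the sign $(-1)^{\abs{J}}$ by reversing the circles of $\Gamma$. The factors are then:
\begin{center}
\begin{tabular}{llll}
\toprule
index & factor of $\Gamma$ & factor of $\Lambda$ & common point\\
\midrule
$j\in J$ & clockwise circle & ray from $0$ to $-\infty$ & $-\varepsilon$\\
$k\in K$ & ray from $0$ to $+\infty$ & counter-clockwise circle & $\varepsilon$\\
$i>m$ & $\RR$, rightwards & $\iu\RR$, upwards & $0$\\
\bottomrule
\end{tabular}
\end{center}
There is exactly one intersection point, and it has $r=\abs{K}\varepsilon<t$ on $\Gamma$. In every row, the tangent of $\Lambda$ is $\iu$ times the tangent of $\Gamma$. The sign is thus that of a frame $(v_1,\ldots,v_{n+1},\iu v_1,\ldots,\iu v_{n+1})$, which differs from the positive frame $(v_1,\iu v_1,\ldots,v_{n+1},\iu v_{n+1})$ by $n(n+1)/2$ transpositions.
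\end{proof}

\subsection{Sweeping a cycle}
Let $h\in\Ch_d(\cW_t)$ be a chain with $\partial h\in\Ch_{d-1}(\partial W_t)$. Using \eqref{eq:isotopies}, we carry $h$ around the loop and $\partial h$ over the whole disk:
\begin{equation*}
    \Sigma h=g_*\big([0,1]\times h\big)+G_*\big(\DD\times\partial h\big)\ \in\ \Ch_{d+1}(Z).
\end{equation*}
Here $\DD$ stands for a singular $2$-chain in the disk with boundary $\gamma$.

\begin{lem}\label{lem:sweep}
We have $\partial\Sigma h=g_{1*}h-h$. If $d=n$, then moreover
\begin{equation*}
    \is{\Lambda}{\Sigma h}=(-1)^{n+1}\is{\dnu}{h}.
\end{equation*}
\end{lem}
\begin{proof}
The first summand has boundary $g_{1*}h-h-g_*([0,1]\times\partial h)$. The second has boundary $G_*(\gamma\times\partial h)$, which cancels the last term.

Now let $d=n$. By Lemma~\ref{lem:end}, the part of $\Lambda$ over $\DD$ lies in $W\times\DD$, so it misses the second summand. The first summand lies over $\partial\DD$, and the part of $\Lambda$ over $\partial\DD$ is $\rho_{1/2}\dnu\subset W_{-t}$. Changing $h$ within its homology class, we may assume that $g_{1/2}h$ is smooth and transverse to $\rho_{1/2}\dnu$ in that fibre. The intersection points of these two chains are then exactly those of $\Sigma h$ with $\Lambda$.

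At such a point, let $e$ and $e'$ be positive frames of $g_{1/2}h$ and $\rho_{1/2}\dnu$. Then $\Sigma h$ and $\Lambda$ have positive frames $(v,e)$ and $(w,e')$, where $v$ points towards increasing $\tau$ and $w$ towards increasing $r$. We can take
\begin{equation*}
    \td F(v)=-\iu\qquad\text{and}\qquad\td F(w)=-(1-a/t).
\end{equation*}
The second number has negative real part, so these two form a negative basis of $\CC$. Moving $w$ past the $n$ vectors of $e$, we see that the sign of $(v,e,w,e')$ in $Z$ is $(-1)^{n+1}$ times the sign of $(e,e')$ in $Z_{-t}$. Therefore
\begin{equation*}
    \is{\Lambda}{\Sigma h}=(-1)^{n+1}\is{\rho_{1/2}\dnu}{g_{1/2}h}.
\end{equation*}
Finally, $\is{\rho_\tau\dnu}{g_\tau h}=\is{g_\tau^{-1}\rho_\tau\dnu}{h}$ does not depend on $\tau$, because $g_\tau^{-1}\rho_\tau$ is an isotopy of $W_t$ that preserves $A$ and $B$.
\end{proof}

\subsection{Proof of the theorem}
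Let $h$ have degree $d$. By Lemma~\ref{lem:sweep} and \eqref{eq:ball}, $\var h$ is the image of $[\Sigma h]$ under
\begin{equation*}
    \partial\colon\HH_{d+1}(Z,Z_t)\longrightarrow\HH_d(Z_t).
\end{equation*}
For $d\neq n$ the group on the left is zero by Lemma~\ref{lem:kunneth}, so $\var h=0$. For $d=n$ it is infinite cyclic, and $\Gamma$ generates it because $\is{\Lambda}{\Gamma}=\pm1$. Thus $[\Sigma h]=N\,[\Gamma]$, and Lemmas~\ref{lem:pairing} and~\ref{lem:sweep} give
\begin{equation*}
    N=\frac{\is{\Lambda}{\Sigma h}}{\is{\Lambda}{\Gamma}}
    =(-1)^{n+1+n(n+1)/2}\is{\dnu}{h}
    =(-1)^{(n+1)(n+2)/2}\is{\dnu}{h}.
\end{equation*}
By \eqref{eq:boundary-thimble}, $\var h=N\,\partial\Gamma=N\nu$. This proves Theorem~\ref{thm:PL}.\qed

\begin{rem}
The same proof works inside any intersection $S^I$: one deletes the coordinates $z_I$ and restricts the isotopies. This gives \eqref{eq:PL} with $n-\abs{I}$ in place of $n$ and $\partial_I\zeta$ in place of $\zeta$, which is the version for tripartitions $I\sqcup J\sqcup K$ in \cite[\S3.6]{BP}. For a quadratic pinch and $I=\set{1,\ldots,m}$, it is the classical Picard-Lefschetz formula.
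\end{rem}

\section{Refinements}\label{sec:refinements}

The following two complements to the theorem are also found in \cite[\S3.6]{BP}.

\subsection{Non-vanishing}
A linear pinch is of \textbf{pure $A$ type} if $\abs{J}=n+1$, and of \textbf{pure $B$ type} if $\abs{K}=n+1$. Since $S_1\cap\ldots\cap S_{n+1}$ misses $Z_t$, we have $\nu=0$ in the first case and $\dnu=0$ in the second. In both, $\var=0$. There are no other pinches with zero variation.

\begin{prop}
If $\abs{J}\leq n$, then $\nu$ has infinite order, so the coefficient of $\nu$ in \eqref{eq:PL} is unique. If $\abs{K}\leq n$, then $\is{\dnu}{h}=\pm1$ for some $h$. In particular, $\var\neq0$ at every quadratic pinch and at every linear pinch with $J,K\neq\varnothing$.
\end{prop}
\begin{proof}
The kernel of $\partial\colon\HH_{n+1}(Z,Z_t)\to\HH_n(Z_t)$ is the image of $\HH_{n+1}(Z)$. The pair $(Z\setm A,B)$ is a product of $\abs{J}$ copies of $\CC\setm\set{0}$ with copies of $(\CC,\set{0})$ and $\CC$, so it has no homology above degree $\abs{J}$. For $\abs{J}\leq n$ the map $\partial$ is therefore injective, which proves the first claim.

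For the second, choose an index $l\in\set{1,\ldots,n+1}\setm K$. For $i\neq l$ let $z_i$ range over the circle $\abs{z_i}=\varepsilon$ if $i\in J$, over $\RR_{\leq0}$ if $i\in K$, and over $\iu\RR$ if $i>m$. Then $t-\sum_{i\neq l}F_i(z_i)$ has positive real part, so $F(z)=t$ has a unique solution $z_l$ with $\re z_l>0$. The graph $R\subset Z_t$ of this solution is closed and semialgebraic, avoids $A$, and has boundary in $B$. Let $h$ be the class of $R\cap\cW_t$.

Represent $\dnu$ as in Lemma~\ref{lem:end}. At a point of $R\cap\dnu$ we must have $z_k=-\varepsilon$ for $k\in K$. Then $a=\sum_{k\in K}z_k$ is real, so the other coordinates lie in the corresponding factors of $\Theta$. For $i\neq l$ this forces $z_i=\varepsilon$ if $i\in J$ and $z_i=0$ if $i>m$. Conversely, the point of $R$ with these coordinates has $z_l>0$ and lies on $\dnu$. The components of a common tangent vector there are both real and imaginary, first for the indices in $K$ and then for all $i\neq l$. They vanish, and so does the last component, by $\td F=0$. Hence $R$ meets $\dnu$ once, transversely.
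\end{proof}

\subsection{The global formula}
We return to the family of Section~\ref{sec:intro-mon}. Let $\gamma$ bound a small disk transverse to $L$ at a smooth point, and suppose that all critical points $p$ over that point are linear or quadratic simple pinches. We may use the same coordinate $s$ on the disk in all the charts \eqref{eq:model}, since multiplying $s$ by a unit $\lambda(s)$ is achieved by the coordinate change $z\mapsto\lambda(F(z))\cdot z$, with any branch of the root. After scaling by a large constant, the charts contain disjoint copies of $\cW\times\DD$. Let $\nu_p$ and $\dnu_p$ be the images in $Y_t$ of the vanishing cycles.

\begin{cor}
The variation $\Var_\gamma$ vanishes on $H_d(Y\setm A,B)_t$ for $d\neq n$, and for $d=n$,
\begin{equation*}
    \Var_\gamma\sigma=(-1)^{(n+1)(n+2)/2}\sum_p\is{\dnu_p}{\sigma}\,\nu_p .
\end{equation*}
\end{cor}
\begin{proof}
The complement of the balls contains no critical point. The construction of Appendix~\ref{sec:isotopies} trivializes it over all of $\DD$ and extends this trivialization into the balls along $\gamma$. The resulting monodromy map is the identity outside the balls and is a map $g_1$ as in \eqref{eq:isotopies} on each of them. Subdivide $\sigma$ along the boundary spheres and apply Theorem~\ref{thm:PL} to the piece in each ball.
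\end{proof}

\appendix

\section{Transversality and isotopies}\label{sec:isotopies}

We verify \eqref{eq:ball} and \eqref{eq:isotopies}. For $s\neq0$ the $S_i$ are transverse in $Z_s$, because $F$ has no critical value other than $0$ on any coordinate subspace.

\begin{lem}\label{lem:spheres}
For $\abs{s}<1$, the $S_i$ and the sphere $\set{\norm{x}=\varrho}$ in $Z_s$ are transverse at all points of that sphere, whenever $\varrho^2>\abs{s}$.
\end{lem}
\begin{proof}
This is clear away from $S_m$, so let $f(x)=s$ and $x\neq0$. Restrict to the coordinate subspace given by the non-zero coordinates of $x$. There $\td f\neq0$, so a failure of transversality gives a Lagrange multiplier $\lambda\in\CC$ with $\bar{x}_i=\lambda\,\partial f/\partial x_i$ whenever $x_i\neq0$. It follows that
\begin{equation*}
    \lambda s=\sum_{i<m}\abs{x_i}^2+\frac12\sum_{i\geq m}\abs{x_i}^2 .
\end{equation*}
If $x_i\neq0$ for some $i\geq m$, then $\abs{\lambda}=1/2$ and $\norm{x}^2\leq\abs{s}$. Otherwise $\abs{\lambda}\leq\norm{x}$ and $\norm{x}\leq\abs{s}$. In both cases $\norm{x}<\varrho$.
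\end{proof}

Now we apply Ehresmann's argument, cf.\ \cite{Pham:book}. Suppose that a proper map is a submersion on a manifold and on every intersection of a transverse family of closed submanifolds, where the boundary, if any, counts as a member of the family. Then each vector field on the base has a lift tangent to all members, and such a lift given on the boundary can be extended. This is evident in adapted local coordinates, and a partition of unity glues the local lifts. Their flows identify the fibres, respecting the family.

For the function $\norm{x}$ on $Z_t\cap\set{\norm{x}^2>t}$, this shows that the region, with its arrangement, is the product of $\partial W_t$ and an interval. That proves \eqref{eq:ball}.

For the projection $\partial W\times\set{\abs{s}<1}\to\set{\abs{s}<1}$, lift the two real coordinate vector fields. Transport along the segment from $t$ to $s$ defines $G_s$. The velocity of $\tau\mapsto G_{\gamma(\tau)}$ is a lift of the velocity of $\gamma$ to $\partial W\times\partial\DD$. Extend it to $\cW\times\partial\DD$ and let $g_\tau$ be its flow. This gives \eqref{eq:isotopies}.

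\end{document}
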